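# Shifted QR Iteration in Floating Point: High Relative Accuracy for the CS Decomposition and the SVD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new implementation of the shifted QR step behind the complete CS decomposition (CSD) and the bidiagonal SVD. For every shift, the computed step is exact up to a small relative change in each input and each output. Two complete algorithms follow, both analyzed in floating-point arithmetic. With perfect shifts, a problem of order $q$ is finished in at most $q-1$ steps, whatever its gaps or grading. With Wilkinson shifts, the iteration converges globally under a relative deflation test whose tolerance does not depend on $q$. Both algorithms produce one set of singular vectors for all four blocks, with small multiplicative backward errors, so every cosine and sine has high relative accuracy. The convergence argument also proves that the classical implicit symmetric QR algorithm terminates in floating point.

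## 1 Introduction

A unitary matrix $X$ with four square blocks has a *complete CS decomposition*
$$
X=\begin{bmatrix}U_1&\\&U_2\end{bmatrix}\begin{bmatrix}C&S\\-S&C\end{bmatrix}\begin{bmatrix}V_1&\\&V_2\end{bmatrix}^{*},\tag{1.1}
$$
where $U_k,V_l$ are unitary and $C,S$ are nonnegative diagonal matrices with $C^2+S^2=I$. Other partitions add identity blocks. Sutton [16] computes the decomposition in two phases.

1. Phase I reduces $X$ to *bidiagonal block form*.
2. Phase II iterates the *CSD step*. This is a Golub–Kahan step [11] on each block, with shift $\mu$ on the diagonal blocks and shift $\nu$ on the other two, where $\mu^2+\nu^2=1$.

That paper leaves open the error analysis, the test for negligible angles, and the choice between Wilkinson and perfect shifts. Our main contribution is an implementation of the CSD step whose rounding errors are componentwise relative for every shift. With it we prove termination and accuracy for both kinds of shift.

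Phase I was proved backward stable in [17]. Later CSD algorithms use divide and conquer [18] or the polar decomposition [9], and their guarantees are normwise. For the bidiagonal SVD, Demmel and Kahan [4] obtain high relative accuracy by switching to zero shifts on ill-conditioned matrices; see also [3]. The qd algorithms [8, 19] obtain it with shifts below the smallest singular value. Our form of error statement comes from Fernando and Parlett [8].

Perfect shifts can fail in floating point [14]. Godunov et al. [10] repair them for tridiagonal and bidiagonal matrices by joining two Sturm sequences and building rotations from the result; see also [5, 13]. Section 4 adapts that idea. The bounds we know from that literature are normwise and concern a single matrix.

Global convergence of Wilkinson's shift in exact arithmetic is classical [21, 12]. In floating point, Sanderson [15] treated explicit QR steps under extra assumptions on the computed shift, and Banks, Garza-Vargas, and Srivastava [2] treated a different, randomized strategy. Watkins [20] explained how a bulge carries the shift. We know of no earlier termination proof for the implicit Wilkinson iteration in floating point.

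### 1.1 Absolute versus relative accuracy

A bulge chase with shift $\sigma$ starts from $d_1^2-\sigma^2$, where $d_1$ is the leading entry of a block. A shift much smaller than $\sqrt\varepsilon\,|d_1|$, with $\varepsilon$ the unit roundoff, is lost at once. The zero-shift remedy does not carry over directly to the CSD, because $\mu=0$ forces $\nu=1$. Running a qd algorithm on two blocks separately gives accurate cosines and sines, but not the shared vectors in (1.1).

### 1.2 Bidiagonal block form

**Definition 1.1.** Let $n=2q-1$ and $w_1,\dots,w_n\ge0$. Put $w_0=w_{n+1}=0$ and
$$a_j=\sqrt{w_j/(1+w_j)},\qquad b_j=\sqrt{1/(1+w_j)}.$$
The matrix $B(w)$ has four $q$-by-$q$ bidiagonal blocks, with entries
$$
\begin{aligned}
B_{11}(i,i)&=b_{2i-2}a_{2i-1},& B_{11}(i,i+1)&=-b_{2i-1}a_{2i},\\
B_{21}(i,i)&=-b_{2i-2}b_{2i-1},& B_{21}(i,i+1)&=-a_{2i-1}a_{2i},\\
B_{12}(i,i)&=b_{2i-1}b_{2i},& B_{12}(i+1,i)&=a_{2i}a_{2i+1},\\
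B_{22}(i,i)&=a_{2i-1}b_{2i},& B_{22}(i+1,i)&=-a_{2i}b_{2i+1}.
\end{aligned}
$$

This is the form of [16], whose angles satisfy $w_{2i-1}=\cot^2\theta_i$ and $w_{2i}=\tan^2\phi_i$. The matrix $B(w)$ is orthogonal. Conversely, an orthogonal matrix with these bands, nonzero band entries, and these signs equals $B(w)$ for some positive $w$ [16, §1.5.1]. If $w_{2k}=0$, the problem splits after index $k$. If every $w_{2k}=0$, then $B(w)$ has the form of the middle factor in (1.1).

### 1.3 Numerical properties

We use binary floating point. Each of $+,-,\times,/,\sqrt{\ }$ has relative error at most $\varepsilon$, and overflow and underflow are excluded. Norms are 2-norms, and constants in $O(\cdot)$ are absolute. "Small" means below a suitable absolute constant, and $q\varepsilon$ is always assumed small. A shift is represented by $\lambda=\nu^2/\mu^2$.

**Theorem 1.2 (one step).** For all positive floating-point $w$ and $\lambda$, Algorithms **sturm** and **csd_step** use $O(q)$ operations and have the following property. There is a vector $\tilde w$, with $\tilde w_j=w_j(1+O(\varepsilon))$, such that every output agrees with the exact CSD step on $B(\tilde w)$, with the same shift, to relative error $O(q\varepsilon)$. The outputs are the new $w_j$ and the sines and cosines of all rotations.

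Write $\Sigma_{11}=\Sigma_{22}=C$ and $\Sigma_{12}=-\Sigma_{21}=S$.

**Theorem 1.3 (the decomposition).** Let $w$ be positive. Let $s_*$ be the least product $C_{ii}S_{ii}$ in the exact CSD of $B(w)$, and let $L=\log(1/(\varepsilon s_*))$. Define $\eta$ by the table, and suppose that it is small.

| shifts | steps | operations | $\eta$ |
|---|---|---|---|
| perfect | at most $q-1$ | $O(q^2\log(1/\varepsilon))$ | $q^3\varepsilon$ |
| Wilkinson | $O(qL)$ | $O(q^2L)$ | $q^3L\varepsilon$ |

Algorithm **csd** terminates within the stated bounds. It returns $C$, $S$, and products of rotations $U_1,U_2,V_1,V_2$, each within $O(\eta)$ of an orthogonal matrix, such that for all four blocks
$$
B_{kl}(w)=(I+E_{kl})\,U_k\Sigma_{kl}V_l^T\,(I+F_{kl}),\qquad \|E_{kl}\|,\|F_{kl}\|=O(\eta).\tag{1.2}
$$

By (1.2), every cosine and every sine has relative error $O(\eta)$, however small it is. The singular vectors obey the relative-gap bounds for multiplicative perturbations [7].

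**Theorem 1.4 (the classical implicit algorithm).** There is an absolute constant $C_1$ with the following property. Let $T$ be real symmetric tridiagonal of order $m$, with $m^2\varepsilon\log(1/\varepsilon)$ small. Run the implicit QR algorithm with Wilkinson's shift in floating point, zeroing every off-diagonal entry of modulus at most $C_1m\varepsilon\|T\|$. The algorithm stops after $O(m\log(1/\varepsilon))$ steps. Its diagonal output is orthogonally similar to $T+E$, where $\|E\|=O(m^2\varepsilon\log(1/\varepsilon))\|T\|$.

### 1.4 Applications

The SVD is a special case of the CSD, even in floating point.

**Corollary 1.5.** Let $B$ be bidiagonal of order $q$, with nonzero band entries. Under the hypotheses and within the bounds of Theorem 1.3, now with $L=\log(\operatorname{cond}(B)/\varepsilon)$, one can compute
$$B=(I+E)U\Sigma V^T(I+F),\qquad \|E\|,\|F\|=O(\eta).$$
A single Golub–Kahan step with any shift $0<\sigma\le\|B\|$ can be computed with relative errors $O(\varepsilon)$ in its inputs and $O(q\varepsilon)$ in its outputs.

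For a dense unitary matrix, run Phase I and move any angle within $\varepsilon$ of $0$ or $\pi/2$ to distance $\varepsilon$. This changes the block form by $O(\varepsilon)$ and makes $w$ positive and finite. Phase II with perfect shifts then adds only $O(q^3\varepsilon)$ to the backward error of Phase I.

### 1.5 Efficiency

With perfect shifts, each factor is a product of at most $q(q-1)/2$ rotations. That number is the dimension of the orthogonal group. Forming a factor explicitly takes about $3q^3$ flops, independently of the precision. Theorem 1.3 also holds for the explicitly formed factors.

### 1.6 Overview of the algorithm and the article

All cancellation in a step is confined to the scalar recurrence
$$z_0=0,\qquad z_j=w_j\,\frac{\lambda+z_{j-1}}{1-z_{j-1}}.\tag{1.3}$$
Its rounding errors can be charged to $w_j$. Everything else is obtained from products, quotients, square roots, and sums of squares.

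| Section | Title |
|---|---|
| 2 | Reviewing and extending the CSD step |
| 3 | Phase II: Algorithm **csd_step** |
| 4 | Algorithm **perfect_shift** |
| 5 | Algorithm **csd** |
| 6 | On numerical stability |

## 2 Reviewing and extending the CSD step

Arithmetic is exact in this section. Let $q\ge2$, let $w$ and $\lambda$ be positive, and put $\mu=(1+\lambda)^{-1/2}$ and $\nu=\mu\sqrt\lambda$.

Starting from $x_0=1$ and $y_0=0$, solve
$$
\begin{bmatrix}a_jx_j\\ b_jy_j\end{bmatrix}=\begin{bmatrix}\mu&-\nu\\ \nu&\mu\end{bmatrix}\begin{bmatrix}b_{j-1}x_{j-1}\\ a_{j-1}y_{j-1}\end{bmatrix},\qquad 1\le j\le n+1.\tag{2.1}
$$
Since $a_{n+1}=0$, the symbol $a_{n+1}x_{n+1}$ is read as a residual $r$, defined by the last equation. Recurrence (2.1) is a real form of the Szegő recurrence; compare [1]. Define four vectors in $\mathbb R^q$ by
$$
\big(v_1(i),\,u_1(i),\,u_2(i),\,v_2(i)\big)=(-1)^{i-1}\big(x_{2i-2},\,x_{2i-1},\,y_{2i-1},\,y_{2i}\big).
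$$
Each has a positive first entry. Their partial norms are
$$N_j=(x_j^2+x_{j-2}^2+\cdots)^{1/2},\qquad M_j=(y_j^2+y_{j-2}^2+\cdots)^{1/2}.$$

**Definition 2.1.** For $f\in\mathbb R^q$ with $f_1>0$, let $F_i=\|f(1:i)\|$. Let $Q(f)$ be the product, for $i=1,\dots,q-1$ from left to right, of the rotations
$$\frac1{F_{i+1}}\begin{bmatrix}f_{i+1}&F_i\\-F_i&f_{i+1}\end{bmatrix}$$
in the planes $(i,i+1)$.

The matrix $Q(f)$ is upper Hessenberg, with subdiagonal entries $-F_i/F_{i+1}$ and last column $f/F_q$. For $i<q$, its first $i$ columns span the vectors that are orthogonal to $f$ and supported in positions $1,\dots,i+1$.

**Theorem 2.2.** Let $S_k=Q(u_k)$ and $T_l=Q(v_l)$, and negate the last column of all four if $(-1)^qr<0$. Then $S_k^TB_{kl}(w)T_l=B_{kl}(w')$ for all $k,l$, where
$$
w_j'=w_{j+2}\left(\frac{N_{j+2}M_j}{N_jM_{j+2}}\right)^2\ \ (j\le n-2),\qquad
w_{n-1}'=\left(\frac{rM_{n-1}}{N_{n-1}M_{n+1}}\right)^2,\qquad
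w_n'=\frac{M_n^2}{\lambda N_n^2}.\tag{2.2}
$$
This transformation is the CSD step with shifts $\mu,\nu$.

*Proof.* Orthogonality of $B(w)$ gives two expressions for each of four symmetric tridiagonal matrices:
$$
\begin{aligned}
G_{v_1}&=B_{11}^TB_{11}-\mu^2I=\nu^2I-B_{21}^TB_{21},& G_{u_1}&=B_{11}B_{11}^T-\mu^2I=\nu^2I-B_{12}B_{12}^T,\\
G_{v_2}&=B_{22}^TB_{22}-\mu^2I=\nu^2I-B_{12}^TB_{12},& G_{u_2}&=B_{22}B_{22}^T-\mu^2I=\nu^2I-B_{21}B_{21}^T.
\end{aligned}
$$
All four have negative subdiagonals, and
$$B_{kl}G_{v_l}=G_{u_k}B_{kl}.\tag{2.3}$$

*The four vectors.* Combining equation $j+1$ of (2.1) with the inverse of equation $j$ gives
$$
\begin{aligned}
\mu x_j&=b_{j-1}a_jx_{j-1}+b_ja_{j+1}x_{j+1},& \nu x_j&=-a_{j-1}a_jy_{j-1}+b_jb_{j+1}y_{j+1},\\
\nu y_j&=b_{j-1}b_jx_{j-1}-a_ja_{j+1}x_{j+1},& \mu y_j&=a_{j-1}b_jy_{j-1}+a_jb_{j+1}y_{j+1}
\end{aligned}
$$
for $1\le j\le n$. At the ends, $\mu x_0=a_1x_1$, $\nu x_0=b_1y_1$, and $a_ny_n=\mu y_{n+1}-\nu r$. With $e=(-1)^qe_q$, these relations give
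$$
\begin{aligned}
B_{11}v_1&=\mu u_1+b_nr\,e,& B_{21}v_1&=-\nu u_2+a_nr\,e,& B_{22}v_2&=\mu u_2,\\
B_{11}^Tu_1&=\mu v_1,& B_{21}^Tu_2&=-\nu v_1,& B_{22}^Tu_2&=\mu v_2+\nu r\,e.
\end{aligned}
$$
Hence $G_ff=\gamma_f\,r\,e$ for each of the four vectors $f$, where
$$\gamma_{v_1}=b_{n-1}a_nb_n,\qquad\gamma_{u_1}=\mu b_n,\qquad\gamma_{u_2}=\nu a_n,\qquad\gamma_{v_2}=\mu\nu.$$

*The QR factorizations.* Suppose first that $r\ne0$. For $i<q$, column $i$ of $G_f$ is orthogonal to $f$ and supported in positions at most $i+1$. So $Q(f)$, with the stated sign in its last column, is the orthogonal factor in a QR factorization of $G_f$. The triangular factor $R_f$ has the positive diagonal
$$
R_f(i,i)=|G_f(i+1,i)|\,\frac{F_{i+1}}{F_i}\quad(i<q),\qquad R_f(q,q)=\frac{\gamma_f|r|}{F_q}.\tag{2.4}
$$
Thus the transformation is the CSD step.

*The new matrix.* Put $B_{kl}'=S_k^TB_{kl}T_l$. By (2.3) and its transpose,
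$$B_{kl}'=R_{u_k}B_{kl}R_{v_l}^{-1},\qquad (B_{kl}')^T=R_{v_l}B_{kl}^TR_{u_k}^{-1}.$$
One of these products is upper triangular and the other is upper Hessenberg. So $B'_{kl}$ has the same band as $B_{kl}$. Each band entry is multiplied by a ratio of positive diagonal entries of the $R$'s. Therefore $B'=B(w')$ for some positive $w'$.

Now $\sqrt{w_{2i-1}}=|B_{11}(i,i)/B_{21}(i,i)|$ and $\sqrt{w_{2i}}=|B_{11}(i,i+1)/B_{12}(i,i)|$, and likewise for $w'$. Reading off these entries gives
$$
w'_{2i-1}=w_{2i-1}\frac{R_{u_1}(i,i)^2}{R_{u_2}(i,i)^2},\qquad
w'_{2i}=w_{2i}\frac{R_{v_1}(i+1,i+1)^2}{R_{v_2}(i,i)^2}.
$$
The off-diagonal entry linking $x_j$ to $x_{j+2}$ has modulus $b_ja_{j+1}b_{j+1}a_{j+2}$. The one linking $y_j$ to $y_{j+2}$ has modulus $a_ja_{j+1}b_{j+1}b_{j+2}$. Substituting these into (2.4) yields (2.2).

Finally, $r=0$ only when $\mu$ is a singular value of $B_{11}$, and that case follows by continuity in $\lambda$. The sign of the last columns is then immaterial, since it affects only entries that vanish. ∎

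## 3 Phase II: Algorithm **csd_step**

Call the solution of (1.3) the *pivots* of $(w,\lambda)$. They exist provided that $z_j\ne1$ for $j<n$.

**Lemma 3.1.** Suppose the pivots exist, and put $g_j=\lambda+z_j$ and $h_j=1-z_j$. Then
$$
x_j=\mu\frac{b_{j-1}}{a_j}h_{j-1}x_{j-1},\qquad
y_j=\frac{\mu^2}{\nu}\frac{b_{j-1}}{b_j}g_{j-1}x_{j-1},\qquad
r=\mu b_nh_nx_n.\tag{3.1}
$$

*Proof.* We claim that $\nu a_jy_j=\mu b_jx_jz_j$. This holds for $j=0$. Substituting the claim for $j-1$ into (2.1) gives the formulas in (3.1). Their quotient gives the claim for $j$. ∎

**Specification 3.2.** The input consists of floating-point $w$, $\lambda$, and $g_j,h_j$ for $0\le j\le n$. It is *admissible* if there is a vector $\tilde w$, with $\tilde w_j=w_j(1+O(\varepsilon))$, whose pivots at $\lambda$ satisfy
$$g_j=(\lambda+z_j)(1+O(\varepsilon)),\qquad h_j=(1-z_j)(1+O(\varepsilon)).$$
On admissible input, every output should agree with the exact step on $B(\tilde w)$ to relative error $O(q\varepsilon)$.

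**Algorithm 3.3 (csd_step).**

1. Compute $\mu$, $\nu$, and all $a_j,b_j$.
2. Compute $x_j,y_j,r$ from (3.1), and then $N_j,M_j$.
3. Return $w'$ from (2.2), the rotations of Definition 2.1, and the sign of $(-1)^qr$.

**Theorem 3.4.** Algorithm **csd_step** satisfies Specification 3.2.

*Proof.* Relative to the exact quantities for $\tilde w$, every factor in (3.1) has error $O(\varepsilon)$. So $x_j$, $y_j$, and $r$ have relative errors $O(q\varepsilon)$, and their signs and zeros are correct. Sums of at most $q$ squares, square roots, and a bounded number of further products and quotients preserve this bound. ∎

Admissible input is available for every shift.

**Algorithm 3.5 (sturm).**

```
z_0 := 0;  g_0 := λ;  h_0 := 1
for j := 1, ..., n
    z_j := w_j · (g_{j-1} / h_{j-1})
    if z_j = 1 then z_j := 1 + 2ε
    g_j := λ + z_j;  h_j := 1 − z_j
```

*Proof of Theorem 1.2.* Both $g_j$ and $h_j$ result from a single operation on the stored numbers $\lambda$ and $z_j$. Each therefore has relative error at most $\varepsilon$, whatever cancellation occurs. Consequently the stored numbers satisfy exactly
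$$
z_j=\tilde w_j\,\frac{\lambda+z_{j-1}}{1-z_{j-1}},\qquad|\tilde w_j/w_j-1|\le7\varepsilon.\tag{3.2}
$$
The output is admissible, and Theorem 3.4 applies. ∎

## 4 Algorithm **perfect_shift**

By (2.2) and (3.1), the step deflates exactly when $z_n=1$. An accurate shift need not make the computed $z_n$ close to 1. We therefore construct pivots that end at 1 and then show that they belong to nearby data.

**Specification 4.1.** Given positive $w$, return admissible input for **csd_step** with $h_n=0$.

Say that a shift *passes* if **sturm** produces $z_j<1$ for all $j$. Otherwise it *fails*.

**Algorithm 4.2 (perfect_shift).**

```
1  D_0 := 0;  D_j := w_j (1 + D_{j-1}) for j = 1..n;  D := D_1 + ... + D_n
2  λ := 1/(8D);  λ₊ := 2n/D
3  while λ₊ − λ > 8ελ
4      if (λ + λ₊)/2 passes, assign it to λ, else assign it to λ₊
5  take z, g, h from the run of sturm at λ
6  ζ := 1
7  for j := n, n−1, ..., 1
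8      t_j := ζ / ((1 + 32ε) w_j)
9      if t_j ≤ (1 + 8ε)(g_{j-1}/h_{j-1}) then k := j and exit the loop
10     ζ := (t_j − λ)/(t_j + 1)
11 for j := k, ..., n−1:  h_j := (1 + λ)/(1 + t_{j+1});  g_j := t_{j+1} h_j
12 h_n := 0;  g_n := 1 + λ
```

**Lemma 4.3.** Lines 1–4 take $O(q\log(1/\varepsilon))$ operations. On exit, $\lambda$ passes, $\lambda_+$ fails, and $\lambda<\lambda_+\le(1+9\varepsilon)\lambda$.

The proof is in Appendix A.

**Theorem 4.4.** Algorithm **perfect_shift** satisfies Specification 4.1.

*Proof.* Let $\Gamma(z)=(\lambda+z)/(1-z)$, which is increasing for $z<1$. The passing run satisfies $z_j=\tilde w_j\Gamma(z_{j-1})$ and $0\le z_j<1$.

Define exact numbers from the stored $t_j$ by
$$\zeta_n=1,\qquad\zeta_{j-1}=\frac{t_j-\lambda}{t_j+1}.$$
Then $\zeta_{j-1}<1$ and $\Gamma(\zeta_{j-1})=t_j$. At most five roundings separate $t_j$ from $\zeta_j/((1+32\varepsilon)w_j)$. Therefore
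$$
\zeta_j=\bar w_j\,\Gamma(\zeta_{j-1}),\qquad 1+26\varepsilon\le\bar w_j/w_j\le1+38\varepsilon.\tag{4.1}
$$

*The backward sequence stays above the forward one.* We have $\zeta_n>z_n$. Suppose the loop does not exit at $j$. The right side of line 9 involves four roundings, so $t_j>\Gamma(z_{j-1})$. It follows that $\zeta_{j-1}>z_{j-1}\ge0$.

*The loop exits.* Otherwise $\zeta_0>0$. Let $z^+$ be the failing run at $\lambda_+$, and let $p$ be its first index with $z_p^+\ge1$. For $z\ge0$ we have $\lambda_++z\le(1+9\varepsilon)(\lambda+z)$. So (3.2) and (4.1) give
$$z_j^+\le(1+17\varepsilon)\,w_j\Gamma(z_{j-1}^+)\le\bar w_j\Gamma(z_{j-1}^+)\qquad(j\le p).$$
Starting from $\zeta_0>0=z_0^+$, induction gives $\zeta_p>z_p^+\ge1$. This contradicts $\zeta_p\le1$.

*The sequences join.* At the exit index $k$,
$$
\tilde w_k\Gamma(z_{k-1})=z_k<\zeta_k=\bar w_kt_k\le(1+O(\varepsilon))\,w_k\Gamma(z_{k-1}).
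$$
Thus $w_k^*=\zeta_k/\Gamma(z_{k-1})$ equals $w_k(1+O(\varepsilon))$. The sequence
$$z_0,\dots,z_{k-1},\zeta_k,\dots,\zeta_n$$
is exactly the pivot sequence at $\lambda$ of the data $(\tilde w_1,\dots,\tilde w_{k-1},w_k^*,\bar w_{k+1},\dots,\bar w_n)$. It ends at 1.

Finally, $1-\zeta_j=(1+\lambda)/(1+t_{j+1})$ and $\lambda+\zeta_j=t_{j+1}(1-\zeta_j)$. Lines 11 and 12 evaluate these quantities with relative errors $O(\varepsilon)$. ∎

No gap enters the proof, and the last component of the singular vector may be arbitrarily small.

## 5 Algorithm **csd**

Let $\mathrm{tol}=C_0\varepsilon$, where $C_0$ is a sufficiently large absolute constant. In this section $n=2k-1$, where $k$ is the order of the active leading block.

**Algorithm 5.1 (csd).**

```
k := q
while k > 1
    n := 2k − 1
    if a_{n-1} ≤ tol · a_n b_n
        w_{n-1} := 0;  k := k − 1
    else
        obtain λ, g, h for (w_1, ..., w_n), either from perfect_shift,
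            or from the Wilkinson shift below and sturm
        update (w_1, ..., w_n) with csd_step and record the rotations
return C_ii := a_{2i-1},  S_ii := b_{2i-1},  and the four products of rotations
```

### 5.1 Deflation and accumulation of errors

The first lemma is the diagonal scaling argument used in [4].

**Lemma 5.2.** If $\tilde w_j=w_j(1+O(\delta))$ and $q\delta$ is small, then $B_{kl}(\tilde w)=D\,B_{kl}(w)\,D'$ for diagonal matrices $D,D'=I+O(q\delta)$ that depend on the block.

*Proof.* Each band entry changes by a factor $1+O(\delta)$. The entries form a path that alternates between rows and columns. Choose the row and column scalings successively along this path. ∎

**Lemma 5.3.** A deflation multiplies each block on the left or right by a matrix $I+O(\varepsilon)$.

*Proof.* Consider the entry removed from each active block, divided by that block's last diagonal entry. For $B_{11},B_{21},B_{12},B_{22}$ the moduli of these ratios are
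$$\frac{b_{n-2}a_{n-1}}{b_{n-1}a_n},\qquad\frac{a_{n-2}a_{n-1}}{b_{n-1}b_n},\qquad\frac{a_{n-1}a_n}{b_n},\qquad\frac{a_{n-1}b_n}{a_n}.$$
The test makes all four $O(\mathrm{tol})$. In the upper bidiagonal blocks, the last diagonal entry is alone in its row, so a small row operation removes the entry. In the lower bidiagonal blocks, a small column operation does so. Replacing $b_{n-1}$ by 1 then rescales one row or column by $1+O(\mathrm{tol}^2)$. ∎

**Lemma 5.4.** After $K$ steps and any number of deflations, (1.2) holds with the current blocks in place of $\Sigma_{kl}$ and with $\eta=(K+1)q^2\varepsilon$, provided this $\eta$ is small.

*Proof.* By Theorem 3.4 and Lemma 5.2, a computed step consists of three parts:

1. multiplication on both sides by matrices $I+O(q\varepsilon)$;
2. an exact transformation by orthogonal matrices $S_k,T_l$, which are shared among the blocks;
3. multiplication on both sides by matrices $I+O(q^2\varepsilon)$.

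A factor $I+E$ moves across an orthogonal matrix without changing $\|E\|$. Collect these factors and those from Lemma 5.3 on the outside. This proves the claim with the exact products of the $S_k$ and $T_l$.

Each computed rotation is within $O(q\varepsilon)$ of the exact one, and there are at most $Kq$ per factor. The computed products, even if accumulated in floating point, are therefore within $O(Kq^2\varepsilon)$ of the exact products. This difference can be absorbed in $E_{kl}$ and $F_{kl}$. ∎

*Proof of Theorem 1.3 for perfect shifts.* Every step returns $w'_{n-1}=0$ exactly, so it is followed by a deflation. Apply Lemmas 4.3 and 5.4. ∎

### 5.2 Choice of shift

Let $T=B_{22}^TB_{22}$ for the active block. Its last two diagonal entries and the moduli of its last two off-diagonal entries are
$$
\begin{aligned}
\alpha_1&=a_n^2,&\alpha_2&=a_{n-2}^2b_{n-1}^2+a_{n-1}^2b_n^2,\\
\beta_1&=a_{n-1}a_nb_n,&\beta_2&=a_{n-3}a_{n-2}b_{n-2}b_{n-1}.
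\end{aligned}
$$
Also $1-\alpha_1=b_n^2$ and $1-\alpha_2=b_{n-2}^2b_{n-1}^2+a_{n-1}^2a_n^2$. In this notation the deflation test reads
$$\beta_1\le\mathrm{tol}\cdot\alpha_1(1-\alpha_1).\tag{5.1}$$

The trailing 2-by-2 submatrices of $T$ and $I-T$ have determinants $(a_{n-2}b_{n-1}a_n)^2$ and $(b_{n-2}b_{n-1}b_n)^2$. It follows that the eigenvalues of the first are $\kappa_\pm/(1+\kappa_\pm)$, where
$$
\kappa_+=\tfrac12\Big(w_{n-2}+w_n+\chi+\sqrt{(w_{n-2}-w_n)^2+\chi(2w_{n-2}+2w_n+\chi)}\Big),\qquad
\kappa_-=\frac{w_{n-2}w_n}{\kappa_+},
$$
and $\chi=w_{n-1}(1+w_{n-2})(1+w_n)$.

The *Wilkinson shift* is $\lambda=1/\kappa_+$ if $\alpha_1\ge\alpha_2$, and $\lambda=1/\kappa_-$ otherwise. When $w_n>1$, the comparison is made between $1-\alpha_1$ and $1-\alpha_2$, using the formulas above.

We need a version of the Hoffmann–Parlett inequality [12] that tolerates errors. Its proof is in Appendix A.

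**Lemma 5.5.** Let $\beta_1\neq0$, and let $\omega$ be an eigenvalue of $\left[\begin{smallmatrix}\alpha_2&\beta_1\\\beta_1&\alpha_1\end{smallmatrix}\right]$ with $|\alpha_1-\omega|\le1.01|\beta_1|$. Suppose $\xi\in\mathbb R^3$ has $\|\xi\|\le1$ and
$$
|(\alpha_1-\omega)\xi_1+\beta_1\xi_2-\tau|\le\Delta,\qquad
|\beta_1\xi_1+(\alpha_2-\omega)\xi_2+\beta_2\xi_3|\le\Delta.
$$
Then at least one of the following holds:

- (a) $|\tau|\le201\Delta$;
- (b) $\tau^2\le0.75|\beta_1\beta_2|$ and $|\tau|\le1.03|\beta_2|$.

*Proof of Theorem 1.3 for Wilkinson shifts.* Consider one step, and regard it as the exact step on the data $\tilde w$ of Theorem 1.2. Let $T$, $\alpha_i$, and $\beta_i$ refer to $\tilde w$, and put $\sigma=\mu^2$.

*Accuracy of the shift.* Rounding errors and relative perturbations of size $O(\varepsilon)$ change the square root in $\kappa_+$ by $O(\varepsilon)\kappa_+$. So both $\kappa_\pm$ have relative errors $O(\varepsilon)$. The selected eigenvalue $\omega$ of the trailing submatrix therefore satisfies
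$$|\sigma-\omega|\le\Delta=O(\varepsilon)\,\sigma(1-\sigma),$$
with a constant independent of $C_0$.

If the comparison of $\alpha_1$ and $\alpha_2$ was correct, then $|\alpha_1-\omega|\le\beta_1$. If it was wrong, then $|\alpha_1-\alpha_2|=O(\varepsilon)\alpha_1(1-\alpha_1)$. This is at most $0.01\beta_1$, because (5.1) failed and $C_0$ is large. In both cases $|\alpha_1-\omega|\le1.01\beta_1$.

*Progress in one step.* Write $T-\sigma I=QR$ and $\tau=R(k,k)$. The last column of $Q$ is a unit vector that $T-\sigma I$ maps to $\tau e_k$. Its last three entries, with suitable signs, satisfy the hypotheses of Lemma 5.5. (For $k=2$, take $\xi_3=0$.)

Use primes for the entries of $T'=RQ+\sigma I$. The last row of $RQ$ has norm $\tau$, and
$$\beta_1=|Q(k,k-1)|\,R(k-1,k-1),\qquad\beta_1'=|Q(k,k-1)|\,\tau,\qquad\beta_2'\le R(k-1,k-1).$$
Consequently
$$
|\alpha_1'-\sigma|\le\tau,\qquad\beta_1'\le\tau,\qquad\beta_1'\beta_2'\le\tau\beta_1.\tag{5.2}
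$$

In case (a), (5.2) gives $\beta_1'=O(\varepsilon)\alpha_1'(1-\alpha_1')$. The output errors are relative, so the next test (5.1) succeeds when $C_0$ is large.

In case (b), (5.2) gives $(\beta_1')^2\beta_2'\le0.75\,\beta_1^2\beta_2$. For the stored data, the quantity $\beta_1^2\beta_2$ therefore falls by a factor of at most $0.8$, and the new $\beta_1$ is at most $1.1$ times the old $\beta_2$.

*Counting steps.* While the total number of steps is $O(qL)$, Lemma 5.4 keeps all cosines and sines within a factor close to 1 of their original values. The entry $\alpha_1$ is a convex combination of eigenvalues of $T$. By concavity, $\alpha_1(1-\alpha_1)\ge s_*^2/2$.

Suppose a step is not followed by a deflation. Then case (b) holds, and (5.1) fails both before and after the step. So $\beta_1$ and $\beta_2$ before the step are both at least a constant times $\varepsilon s_*^2$. Since $\beta_1^2\beta_2\le1$, there can be only $O(L)$ such steps in succession.

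By induction over the deflations, the total is $O(qL)$. Lemma 5.4 now gives (1.2). ∎

## 6 On numerical stability

### 6.1 The implicit symmetric QR algorithm

For a symmetric tridiagonal matrix, the classical bulge chase can be analyzed as it stands. Normalize $\|T\|=1$. Let the active block have diagonal $d_i$, nonzero off-diagonal $e_i$, and order $m$, which is at most the original order.

The usual formula gives a shift $\sigma$ within $O(\varepsilon)$ of the Wilkinson eigenvalue $\omega$, and $|d_m-\omega|\le|e_{m-1}|$. The chase starts from
$$\bar d_1=d_1,\qquad\bar e_1=e_1,\qquad(k_1,l_1)=(d_1-\sigma,\ e_1).$$
For $i=1,\dots,m-1$, it takes $(c_i,s_i)=(k_i,l_i)/\sqrt{k_i^2+l_i^2}$ and forms
$$
\begin{aligned}
\bar d_{i+1}&=s_i^2\bar d_i-2c_is_i\bar e_i+c_i^2d_{i+1},&\bar e_{i+1}&=c_ie_{i+1},\\
k_{i+1}&=c_is_i(d_{i+1}-\bar d_i)+(c_i^2-s_i^2)\bar e_i,&l_{i+1}&=s_ie_{i+1}.
\end{aligned}\tag{6.1}
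$$
Here $l_i$ is the bulge. The new diagonal consists of $c_i^2\bar d_i+2c_is_i\bar e_i+s_i^2d_{i+1}$ for $i<m$, followed by $\bar d_m$. The new off-diagonal entries are $e'_{i-1}=\sqrt{k_i^2+l_i^2}$ for $1<i<m$, and $e'_{m-1}=k_m$.

Each rotation is an exact orthogonal similarity up to an error $O(\varepsilon)$ [22]. So all matrix entries stay below 2 during the number of steps claimed in Theorem 1.4.

From now on $\bar d_i,\bar e_i,k_i,l_i$ are the computed values, and $(c_i,s_i)$ is the exact rotation they determine. Since $l_i\ne0$, we have $s_i\neq0$. Equations (6.1) then hold with the following errors:

- relative error $O(\varepsilon)$ in $\bar e_{i+1}$ and $l_{i+1}$;
- absolute error $O(\varepsilon)$ in $\bar d_{i+1}$;
- absolute error $O(\varepsilon)(|s_i|+|\bar e_i|)$ in $k_{i+1}$.

These bounds also hold if the rotation is applied from the left and then from the right.

**Lemma 6.1.** Put $c_0=1$, $p_1=k_1$, and $p_{i+1}=k_{i+1}/s_i$. For $1\le i<m$,
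$$
p_{i+1}=c_i(d_{i+1}-\omega)-s_ic_{i-1}e_i+O(m\varepsilon),\qquad s_ip_i=c_ie_i+O(\varepsilon).\tag{6.2}
$$

*Proof.* The second relation follows from $s_ik_i=c_il_i$.

For the first, let $\sigma_i=\bar d_i-\bar e_ic_i/s_i$. This is the shift carried by the bulge, in the sense of Watkins [20]. We have $\sigma_1=\sigma+O(\varepsilon)$.

Suppose $|\sigma_i-\sigma|\le1$. Then
$$|\bar e_i/s_i|\le|\bar e_ic_i/s_i|+|\bar e_i|=O(1).$$
The error in $k_{i+1}$ is thus $O(\varepsilon)|s_i|$, and dividing by $s_i$ gives
$$p_{i+1}=c_i(d_{i+1}-\sigma_i)-s_i\bar e_i+O(\varepsilon).\tag{6.3}$$
In particular $p_{i+1}=O(1)$. If $i+1<m$, it follows that
$$
\begin{aligned}
\sigma_{i+1}&=\bar d_{i+1}-c_ip_{i+1}+O(\varepsilon)\\
&=s_i^2\bar d_i-c_is_i\bar e_i+c_i^2\sigma_i+O(\varepsilon)\\
&=\sigma_i+O(\varepsilon).
\end{aligned}
$$
By induction, $\sigma_i=\omega+O(m\varepsilon)$ for all $i<m$. Substitute this and $\bar e_i=c_{i-1}e_i(1+O(\varepsilon))$ into (6.3). ∎

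*Proof of Theorem 1.4.* Set
$$\xi=(c_{m-1},\ -s_{m-1}c_{m-2},\ s_{m-1}s_{m-2}c_{m-3}),$$
with $\xi_3=0$ if $m=2$. Then $\|\xi\|\le1$. By (6.2),
$$
\begin{aligned}
(d_m-\omega)\xi_1+e_{m-1}\xi_2&=p_m+O(m\varepsilon),\\
e_{m-1}\xi_1+(d_{m-1}-\omega)\xi_2+e_{m-2}\xi_3&=c_{m-1}e_{m-1}-s_{m-1}p_{m-1}+O(m\varepsilon)=O(m\varepsilon).
\end{aligned}
$$
So Lemma 5.5 applies with $\tau=p_m$ and $\Delta=O(m\varepsilon)$. The new off-diagonal entries satisfy
$$|e'_{m-1}|=|s_{m-1}p_m|,\qquad|e'_{m-2}|\le(1+O(\varepsilon))\,|e_{m-1}/s_{m-1}|.$$

In case (a), $e'_{m-1}$ falls below the tolerance when $C_1$ is large. This case always holds for $m=2$, where $\beta_2=0$. In case (b), $e_{m-1}^2|e_{m-2}|$ falls by a factor of at most $0.8$.

Until the block splits, this product lies between the cube of the tolerance and 8. Each split therefore takes $O(\log(1/\varepsilon))$ steps, and the number of splits is less than the original order. Adding the errors of the rotations and the deflations gives the backward error bound. ∎

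### 6.2 Numerical issues and limitations

Theorems 1.2 and 1.3 concern the implementation in Section 3. It performs the same mathematical step as [11] and [16], but we have not proved termination for the original bidiagonal and four-block bulge chases.

Theorem 1.4 uses a tolerance proportional to the order, which is larger than the tolerance in production codes.

The model excludes overflow and underflow. Software would need to store $x_j$ and $y_j$ in scaled form and to handle extreme values of $w_j$. We have not optimized the powers of $q$ in the error bounds, and we report no experiments.

## A Additional proofs

### A.1 Proof of Lemma 4.3

By (3.2), a computed run is exact for data within relative distance $7\varepsilon$ of $w$. The exact $D_j$ for those data agree with the computed $D_j$ to relative error $O(q\varepsilon)$. Below, $D_j$ and $D$ refer to the exact values, so the initial shifts satisfy $\lambda D\le1/4$ and $\lambda_+D>n$.

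As long as the earlier pivots lie in $[0,1)$, induction on (1.3) at any shift $\lambda$ gives
$$\lambda D_j\le z_j\le\frac{\lambda D_j}{\prod_{i<j}(1-z_i)}.$$

If $\lambda D\le1/4$, a second induction gives $z_j\le2\lambda D_j\le1/2$, because the denominator is at least $1-2\lambda D\ge1/2$. So the initial $\lambda$ passes. Since $\lambda_+\max_jD_j>1$, the lower bound shows that the initial $\lambda_+$ fails.

Bisection preserves both properties. While the loop continues, the interval is longer than $7\varepsilon\lambda$, so rounding the midpoint leaves a reduction factor of at most $2/3$. The initial ratio $\lambda_+/\lambda$ is $O(q)$. Hence there are $O(\log(q/\varepsilon))=O(\log(1/\varepsilon))$ runs, each costing $O(q)$. The exit test gives $\lambda_+\le(1+9\varepsilon)\lambda$. ∎

### A.2 Proof of Lemma 5.5

Put $t=(\alpha_1-\omega)/\beta_1$. Then $|t|\le1.01$, and $t(\alpha_2-\omega)=\beta_1$ because $\omega$ is an eigenvalue.

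Multiply the expression in the second hypothesis by $t$ and subtract the expression in the first. This gives
$$|\tau|\le1.01|\beta_2||\xi_3|+2.01\Delta.$$
The first hypothesis and the Cauchy–Schwarz inequality give
$$|\tau|\le1.43|\beta_1|\sqrt{1-\xi_3^2}+\Delta.$$

If (a) fails, the terms in $\Delta$ are at most $0.01|\tau|$. The first inequality then gives $|\tau|\le1.03|\beta_2|$. Multiplying the two inequalities and using $|\xi_3|\sqrt{1-\xi_3^2}\le1/2$ gives $\tau^2\le0.75|\beta_1\beta_2|$. ∎

### A.3 Proof of Corollary 1.5

After transposing and changing signs if necessary, $B$ has the sign pattern of $B_{11}$. List the moduli of its entries along the band as $f_1,\dots,f_n$. Choose a power of two $\gamma$ with $\sqrt\varepsilon/2\le\gamma\max_jf_j\le\sqrt\varepsilon$, and let $w_j$ be the computed value of $(\gamma f_j)^2$.

The entries of $B_{11}(w)$ have moduli
$$b_{j-1}a_j=\gamma f_j(1+O(\varepsilon)).$$
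By the argument of Lemma 5.2, $B_{11}(w)=\gamma DBD'$ with $D,D'=I+O(q\varepsilon)$. All the sines are close to 1, so $s_*$ is comparable to $\sqrt\varepsilon/\operatorname{cond}(B)$. Apply (1.2) to the top-left block and divide by $\gamma$.

For a single step, let $\lambda$ be the computed value of $(\gamma\sigma)^{-2}$. Then $\mu=\gamma\sigma(1+O(\varepsilon))$. The top-left block of the CSD step is the Golub–Kahan step with shift $\mu$, and Theorem 1.2 applies. ∎
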